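\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\title{Bounding the Scalar Hair of Sagittarius A$^*$ for Every Potential with the Event Horizon Telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of Sagittarius A$^*$ measured by the Event Horizon Telescope has been used to limit scalar hair one potential at a time. We show that in Einstein-Maxwell-Klein-Gordon theory no choice of potential is needed. For any static, spherical, asymptotically flat black hole, let $\Delta$ be the fraction by which its shadow radius falls below that of the Reissner-Nordstr\"om solution with the same mass and charge. We prove that $\Delta$ bounds an integral of the squared scalar gradient, with an explicit and optimal weight. As a result, the field departs from its asymptotic value by $O(\Delta^{1/2})$ outside the Reissner-Nordstr\"om photon sphere radius and by $O(\Delta^{1/6})$ at that radius. Both exponents are sharp, and no bound exists further in. For Sagittarius A$^*$, the $1\,\sigma$ limit on this departure is $0.63$ reduced Planck masses beyond $6M$ and $0.39$ beyond $10M$, whatever the potential and the charge. We also find in closed form the shadow of the model used in earlier tests. Its reported limits, such as $\nu<0.19M$, come from a misidentified mass, and the data give $\nu<4.2M$.
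\end{abstract}
\maketitle

\section{Introduction}
According to the no-hair theorem (NHT), a stationary black hole of Einstein-Maxwell theory is fixed by its mass, spin and charge. A minimally coupled scalar field offers the simplest way around this statement. A neutral, static, spherical black hole cannot support such a field if the potential is nonnegative \cite{Bekenstein}. Once the potential may be negative, there are hairy solutions with a freely chosen profile \cite{Bechmann,Bronnikov,Potashov}. The Event Horizon Telescope (EHT) images of M87$^*$ \cite{EHTM87} and Sagittarius A$^*$ (Sgr A$^*$) \cite{EHTI,EHTVI} allow these solutions to be confronted with data. Sgr A$^*$ is especially useful, because stellar orbits give its mass and distance independently \cite{GRAVITY}.

Existing tests start from a particular model. Khodadi {\it et al.} \cite{Khodadi} compared M87$^*$ with an exact charged solution \cite{Gonzalez} that has one hair parameter $\nu$. Wang \cite{Wang} applied this solution to Sgr A$^*$ and reported $\nu<0.19M$ at zero charge, together with a lower limit on $\nu$ at large charge. Vagnozzi {\it et al.} \cite{Vagnozzi} constrained the neutral case with the calibrated shadow size, and other potentials were treated in Refs.~\cite{Cunha,Lim}. There are also results that assume no model. Yang and L\"u \cite{YangLu} proved that the shadow radius is at most $3\sqrt3M$ under the weak and strong energy conditions, with equality only if the geometry outside the photon sphere is Schwarzschild (see also Ref.~\cite{Vertogradov}). Scalar hair typically violates the weak energy condition, but the same inequality was checked on exact hairy solutions in Ref.~\cite{LuLyu}. Recently, Kumar Walia, Georgiev and Chan \cite{Walia} used the shadow to bound the density at the photon sphere when $g_{tt}g_{rr}=-1$, a condition that excludes a scalar gradient. Gravitational limits on field excursions that do not involve the shadow appear in Refs.~\cite{Nicolis,Wall}. To our knowledge, it has not been determined how much scalar hair a given shadow permits when the potential is unknown.

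We answer this question with the inequality (\ref{main}) below. It holds in the full nonlinear theory, for any potential and any number of scalars, and with any further matter that obeys the null energy condition. It leads to the limits (\ref{point}) and (\ref{end}) on the field itself. It also shows that hair never enlarges the shadow at fixed mass and charge, whereas the limits on $\nu$ in Refs.~\cite{Khodadi,Wang,Vagnozzi} rely on such an enlargement. We trace the conflict to the definition of the mass and give the corrected limit.

Section II derives the inequalities, proves their optimality and treats the exact model. Section III applies them to Sgr A$^*$, and Section IV discusses their scope. We set $G=c=1$ and measure scalar fields in units of the reduced Planck mass.

\section{Theory}
\emph{Field equations.} We take the action
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-F_{\mu\nu}F^{\mu\nu}-G_{AB}(\phi)\nabla_\mu\phi^A\nabla^\mu\phi^B-2V(\phi)\right]+S_m .
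\end{equation}
The field-space metric $G_{AB}$ is positive definite and defines the norm $|\cdot|$, and $V$ is arbitrary. The optional term $S_m$ describes uncharged matter obeying the null energy condition. We consider solutions with electric charge $Q$, fields $\phi^A(x)$ and metric
\begin{equation}
ds^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+r^2(x)\,d\Omega^2 ,\qquad B\equiv\frac{f}{r^2}.
\end{equation}
Outside the horizon $x=x_h$, the functions $f$ and $r$ are positive and $C^2$, and $\phi$ is $C^1$. We require $B\to0$ at the horizon and
\begin{equation}
r=x+o(1),\qquad f=1-\frac{2M}{x}+o(1/x)\qquad (x\to\infty). \label{asym}
\end{equation}
Thus $r$ is the areal radius, and $M$ is the ADM mass, which distant orbits measure.

Let $\rho$, $p_r$ and $p_t$ be the total density and the radial and tangential pressures, and let a prime denote $d/dx$. Two combinations of the Einstein equations are
\begin{equation}
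\frac{r''}{r}=-\frac{4\pi(\rho+p_r)}{f},\qquad (r^4B')'=-2+16\pi r^2(\rho+p_t).
\end{equation}
The scalars contribute $f|\phi'|^2/8\pi$ to $\rho+p_r$ and nothing to $\rho+p_t$. The Maxwell field contributes $Q^2/4\pi r^4$ to $\rho+p_t$ and nothing to $\rho+p_r$. The potential therefore drops out, and
\begin{equation}
r''\le-\tfrac12 r|\phi'|^2,\qquad (r^4B')'\ge-2+\frac{4Q^2}{r^2}, \label{ein}
\end{equation}
with equalities when $S_m$ is absent. Our bounds use no other field equation. In particular, any gauge field obeying the null energy condition may be counted in $S_m$, even if it couples to $\phi$. The bounds written for $Q=0$ then hold whatever the actual charge.

Since $r$ is concave and $x-r\to0$, the function $r'-1$ is nonnegative, nonincreasing and integrable at infinity. Hence $r'\ge1$, $r\le x$ and $x(r'-1)\to0$. Define
\begin{equation}
Z(x)=x-3M+2Q^2\int_x^\infty\frac{d\tilde x}{r^2},\qquad Z'=1-\frac{2Q^2}{r^2}. \label{Z}
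\end{equation}
By Eq.~(\ref{ein}), $r^4B'+2Z$ is nondecreasing. If its limit is $\ell$, integration gives $B=x^{-2}-(2M+\ell/3)x^{-3}+o(x^{-3})$. Equation (\ref{asym}) then forces $\ell=0$, and excludes $\ell=\infty$ in the same way. Consequently
\begin{equation}
-B'\ge 2Z/r^4 . \label{Bp}
\end{equation}

A photon of unit energy and angular momentum $L$ obeys $\dot x^2=1-L^2B$, so the shadow radius is $b=(\max B)^{-1/2}$. At a maximum of $B$, Eq.~(\ref{Bp}) gives $Z\le0$. Thus $Z$ has a largest zero $x_p>x_h$, and
\begin{equation}
b^{-2}\ge B(x_p)\ge\int_{x_p}^\infty\frac{2Z}{r^4}\,dx . \label{b}
\end{equation}
From $Z'(x_p)\ge0$ we get $r_p^2\ge2Q^2$, where $r_p=r(x_p)$. Without $S_m$, Eq.~(\ref{Bp}) is an equality, and so is Eq.~(\ref{b}). Indeed, $B$ rises from zero, so $Z$ takes negative values arbitrarily near $x_h$. Being convex, $Z$ is then negative on all of $(x_h,x_p)$, and $B$ peaks at $x_p$.

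\emph{A monotone shadow radius.} For $x\ge x_p$, define $m(x)$ by
\begin{equation}
3m=r+\frac{2Q^2}{r}-r'Z,\qquad\text{so that}\qquad 3m'=-r''Z\ge0 . \label{m}
\end{equation}
Without $S_m$, this is the mass function of Yang and L\"u \cite{YangLu} plus the Coulomb term $2Q^2/3r$. We have $3m(x_p)=r_p+2Q^2/r_p\ge\sqrt8\,|Q|$ and $m(\infty)=M$. The equation $\alpha+2Q^2/\alpha=3m$ therefore has a larger root $\alpha(x)$. It is nondecreasing, starts at $r_p$, and tends to the photon sphere radius $a$ of the Reissner-Nordstr\"om (RN) solution. We write
\begin{equation}
a=\frac{3M+\sqrt{9M^2-8Q^2}}{2},\qquad q=\frac{Q^2}{a^2}\le\frac12,\qquad b_0=a\sqrt{\frac{3}{1-q}},\qquad \Delta=1-\frac{b}{b_0}.
\end{equation}
Here $b_0$ is the RN shadow radius, and we call $\Delta$ the shadow deficit. Because $r_p\le a$, the sphere $r=a$ lies outside the horizon. With $y=\alpha/r$ and $\epsilon=Q^2/\alpha^2\in[q,1/2]$, Eq.~(\ref{m}) becomes
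\begin{equation}
r'Z=r(1-y)(1-2\epsilon y). \label{fac}
\end{equation}
For $x>x_p$ we have $2\epsilon y=2Q^2/\alpha r<1$ and $Z>0$, so $y<1$.

Let $U(s,m)=s^{-2}-2ms^{-3}+Q^2s^{-4}$ be the RN photon potential. It decreases for $s>\alpha$. Its value $U(\alpha,m)=(1-\epsilon)/3\alpha^2$ has derivative $-2/\alpha^3$ with respect to $m$, and
\begin{equation}
P\equiv U(\alpha,m)-U(r,m)=\frac{(1-y)^2}{3\alpha^2}\left[1+2y-\epsilon(1+2y+3y^2)\right]\ge0 . \label{P}
\end{equation}
Our main tool is the function $\beta(x)>0$ defined by
\begin{equation}
\beta^{-2}=\int_x^\infty\frac{2Z}{r^4}\,d\tilde x+\frac{P}{r'^2}. \label{beta}
\end{equation}
One may think of $\beta(x)$ as the shadow radius that remains when the hair inside $x$ is removed. It satisfies $\beta(\infty)=b_0$, while $\beta(x_p)\ge b$ by Eq.~(\ref{b}).

We now differentiate Eq.~(\ref{beta}). Since $\partial_sU(r,m)=-2r'Z/r^4$, the derivative of the integral cancels the term coming from the first argument of $U(r,m)$. Using Eq.~(\ref{m}) for $m'$, we are left with
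\begin{equation}
(\beta^{-2})'=\frac{2r''}{3r'^3}\left[r'Z\left(\frac1{\alpha^3}-\frac1{r^3}\right)-3P\right].
\end{equation}
By Eqs.~(\ref{fac}) and (\ref{P}), the square bracket equals $(1-y)^2/\alpha^2y$ times
\begin{equation*}
(1-2\epsilon y)(1+y+y^2)-y(1+2y)+\epsilon y(1+2y+3y^2)=(1-y^2)(1-\epsilon y).
\end{equation*}
This gives the exact identity
\begin{equation}
\beta'=\frac{-rr''}{3r'^3}\left(\frac{\beta}{\alpha}\right)^3(1-y)^3(1+y)(1-\epsilon y)\ \ge0 . \label{mono}
\end{equation}

The factor $\beta/\alpha$ is never smaller than its RN value. For $\tilde x\ge x$ we have $m(\tilde x)\ge m(x)$ and $r'\ge1$, so
\begin{equation*}
\frac{2Z}{r^4}\,d\tilde x=\frac{2\,[r+2Q^2/r-3m(\tilde x)]}{r^4r'^2}\,dr\le-\partial_sU\big(r,m(x)\big)\,dr .
\end{equation*}
The integral in Eq.~(\ref{beta}) is thus at most $U(r,m)$, and $\beta^{-2}\le U(\alpha,m)$. It follows that $\beta^2/\alpha^2\ge3/(1-\epsilon)\ge b_0^2/a^2$. We insert this and Eq.~(\ref{ein}) into Eq.~(\ref{mono}), integrate, and use $b_0-b\ge\int\beta'dx$. The result is
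\begin{equation}
2a(1-q)\,\Delta\ \ge\int_{x_p}^\infty\frac{(1-y)^3(1+y)(1-\epsilon y)}{r'^3}\,r^2|\phi'|^2\,dx . \label{pre}
\end{equation}

\emph{Bounds on the hair.} The unknown metric can be eliminated from Eq.~(\ref{pre}). Consider the region $r>a$ and put $u=a/r$. Since $r\le x$ and $s+2Q^2/s$ increases for $s\ge a$, Eq.~(\ref{Z}) gives
\begin{equation}
Z\ge x-3M+\frac{2Q^2}{x}\ge r-3M+\frac{2Q^2}{r}=r(1-u)(1-2qu). \label{Zlow}
\end{equation}
From $\alpha\le a$ we also have $y\le u$ and $qu\le\epsilon y<1/2$. The function $(1-s)/(1-2s)^2$ increases on $[0,1/2)$, so Eqs.~(\ref{fac}) and (\ref{Zlow}) imply
\begin{equation*}
\frac{(1-y)^3(1+y)(1-\epsilon y)}{r'^2}=\frac{Z^2}{r^2}\,(1-y^2)\,\frac{1-\epsilon y}{(1-2\epsilon y)^2}\ge(1-u)^3(1+u)(1-qu).
\end{equation*}
Finally, $r^2|\phi'|^2dx/r'=a|\phi_u|^2|du|$, where $\phi_u=d\phi/du$. We have proved our main result: \emph{every black hole in the class above satisfies}
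\begin{equation}
\boxed{\ \Delta\ \ge\ \frac12\int_0^1W(u)\,|\phi_u|^2\,du,\qquad W(u)=\frac{(1-u)^3(1+u)(1-qu)}{1-q}.\ } \label{main}
\end{equation}
In particular $b\le b_0$, and $b=b_0$ forces $\phi$ to be constant for $r\ge a$.

We measure the hair outside a radius $R$ by the length of its path in field space,
\begin{equation}
H(R)=\int_R^\infty\left|\frac{d\phi}{dr}\right|dr .
\end{equation}
For one canonical field, $|\phi(r)-\phi(\infty)|\le H(R)$ at all $r\ge R$. The Cauchy-Schwarz inequality and Eq.~(\ref{main}) give, for $R>a$,
\begin{equation}
H(R)\le\sqrt{2\Delta\,I(a/R)},\qquad I(u)=\int_0^u\frac{dv}{W(v)}. \label{point}
\end{equation}
With $w=1-u$ and $\gamma=q/(1-q)$ we have $W=w^3(2-w)(1+\gamma w)$, and partial fractions yield
\begin{equation}
I=\frac{w^{-2}-1}{4}+\frac{(1-2\gamma)(w^{-1}-1)}{4}-\frac{1-2\gamma+4\gamma^2}{8}\ln w+\frac{\ln(1+u)+8\gamma^3\ln(1-qu)}{8(1+2\gamma)}. \label{I}
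\end{equation}

Although $I$ diverges as $R\to a$, the backreaction of the field keeps $H(a)$ bounded. Suppose $q<1/2$. Let $r(x_a)=a$, $z=x-x_a$ and $\sigma=x_a-a\ge0$. By Eq.~(\ref{fac}), the fraction in the integrand of Eq.~(\ref{pre}) is at least $(Z/r)^3$. The first inequality in Eq.~(\ref{Zlow}) gives $Z\ge(1-2q)(\sigma+z)$. Moreover, $\sigma=\int_0^\infty(r'-1)\,dz=-\int_0^\infty zr''\,dz$. Equations (\ref{pre}) and (\ref{ein}) therefore give
\begin{equation*}
\int_0^\infty\frac{(\sigma+z)^3}{r}|\phi'|^2dz\le\frac{2a(1-q)\Delta}{(1-2q)^3},\qquad \int_0^\infty zr\,|\phi'|^2dz\le2\sigma .
\end{equation*}
If $\sigma=0$, then $H(a)=0$. Otherwise we combine the two by H\"older's inequality with powers $1/3$ and $2/3$, and use $r\ge a$:
\begin{equation*}
\int_0^\infty(\sigma+z)z^{2/3}|\phi'|^2dz\le\frac{2\sigma^{2/3}[(1-q)\Delta]^{1/3}}{1-2q}.
\end{equation*}
Since $\int_0^\infty(\sigma+z)^{-1}z^{-2/3}dz=(2\pi/\sqrt3)\,\sigma^{-2/3}$, the unknown $\sigma$ cancels in the Cauchy-Schwarz inequality, and
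\begin{equation}
H(a)^2\le\frac{4\pi}{\sqrt3}\,\frac{[(1-q)\Delta]^{1/3}}{1-2q}. \label{end}
\end{equation}

\emph{Optimality.} We construct exact solutions by the inverse method of Refs.~\cite{Bechmann,Bronnikov,Potashov}, with one canonical field, no $S_m$, and $|Q|<M$. Choose a smooth profile $\phi(u)$ on $u\ge0$ with $\phi_u>0$, and set
\begin{equation}
\ln r'=\frac12\int_0^uv\,\phi_v^2\,dv,\qquad x-r=a\int_0^u\Big(1-\frac1{r'}\Big)\frac{dv}{v^2},\qquad B=\int_x^\infty\frac{2Z}{r^4}\,d\tilde x , \label{inv}
\end{equation}
with $Z$ from Eq.~(\ref{Z}). Then Eq.~(\ref{asym}) holds, and Eq.~(\ref{ein}) holds with equalities. The remaining Einstein equation defines
\begin{equation*}
V=\tfrac12f\phi'^2-\frac{Q^2}{r^4}+\frac{1-fr'^2}{r^2}-\frac{f'r'}{r}.
\end{equation*}
This is smooth in $u$, including at $u=0$, so it is a smooth function of $\phi$. The Klein-Gordon equation follows from the Bianchi identity. The solution is a black hole with a regular horizon if $B$ has a simple outermost zero.

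The quantities in Eq.~(\ref{inv}), and $H$, depend continuously on $\phi_u^2$ in the $L^1$ norm on bounded intervals, and simple zeros persist. We may thus use piecewise continuous $\phi_u\ge0$ and smooth it afterwards. In each example below, $\phi_u=0$ outside the stated interval.

(i) \emph{The functions $W$ and $I$ are optimal.} Let $\phi_u$ be supported in $[0,1]$ and let $E=\int\phi_u^2du$. Equation (\ref{inv}) gives $0\le\ln r'\le uE/2$ and $0\le x-r\le aE/2$. As $E\to0$, the differences of $Z$, $B$, $m$, $\alpha$ and $\beta$ from their RN values therefore vanish uniformly for bounded $u$, and the RN horizon persists. Since $b=\beta(x_p)$ and $r''=-r\phi'^2/2$, integrating Eq.~(\ref{mono}) gives
\begin{equation*}
\Delta=\frac12\int_0^1W\phi_u^2\,du+o(E).
\end{equation*}
Scaling down any fixed profile thus saturates Eq.~(\ref{main}), so $W$ cannot be increased on any interval. The choice $\phi_u\propto1/W$ on $[0,a/R]$ also saturates Eq.~(\ref{point}) in this limit.

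(ii) \emph{For $Q=0$, the bounds are also approached at every finite deficit.} Fix $0<d<1$, put $u_R=3M/R$, and take $\phi_u^2=2d/u_R$ on $[0,u_R]$. As $R\to\infty$, Eq.~(\ref{inv}) gives $r'\to1$ uniformly and $x-r\to3Md$ boundedly at each fixed $r$. Hence $B$ tends to the Schwarzschild function of mass $(1-d)M$, and $\Delta\to d$. The right side of Eq.~(\ref{main}) also tends to $d$. Since $H(R)^2=2du_R$ and $I(u_R)/u_R\to1$, the ratio of the two sides of Eq.~(\ref{point}) tends to one.

(iii) \emph{The exponent in Eq.~(\ref{end}) is optimal.} Fix a small $E$ as in (i), take $\phi_u^2=E/\eta$ on $[1-\eta,1]$, and let $\eta\to0$. In this layer $x-r$ and $Z$ are $O(\eta)$, so $1-y=O(\eta)$ by Eq.~(\ref{fac}). Equation (\ref{mono}) then gives $\Delta=O(\eta^3)$, while $H(a)=\sqrt{E\eta}$. Thus $H(a)$ is at least a constant times $\Delta^{1/6}$.

(iv) \emph{No bound exists for $R<a$.} Choose $R_1<a$ larger than both $R$ and the RN horizon radius. Take $\phi_u=\lambda$ for $R<r<R_1$. The solution is RN for $r\ge R_1$, with $Z<0<B$ at $R_1$. Further in,
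\begin{equation*}
\frac{dZ}{dr}=\frac{1-2Q^2/r^2}{r'},\qquad \frac{dB}{dr}=-\frac{2Z}{r^4r'} .
\end{equation*}
As $\lambda\to\infty$, $r'\to\infty$ at every $r<R_1$, so $Z$ and $B$ change by $o(1)$ across the layer. For $r<R$, $r'$ is a large constant $k$. Between $R$ and $R/\sqrt k$, $Z$ changes by $O(k^{-1/2})$ and stays negative, while $B$ falls monotonically by an amount of order $\sqrt k$. There is therefore a regular horizon inside $R$. These black holes have $\Delta=0$ and $H(R)\to\infty$, and after smoothing $\Delta$ is arbitrarily small.

The scalar charge $a\phi_u(0)$ has no universal bound either, since an arbitrarily small $L^1$ change of $\phi_u^2$ can make it as large as we like. This is why we measure the hair by $H$.

\emph{The exact model.} The solution tested in Refs.~\cite{Khodadi,Wang,Vagnozzi} is written there in the radial coordinate $x-n$, where $n=\nu/2$. It has
\begin{equation}
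r^2=x^2-n^2,\qquad \phi=\sqrt2\,\mathrm{arsinh}\frac nr=\sqrt2\,n\tau,\qquad \tau=\frac1n\,\mathrm{artanh}\frac nx .
\end{equation}
Here $Z=x-3M+2Q^2\tau$, and $B'=-2Z/r^4$ integrates to
\begin{equation}
B=\frac1{r^2}+\frac{3M}{n^2}\left(\tau-\frac{x}{r^2}\right)+\frac{Q^2}{n^2}\left(\frac{2x\tau-1}{r^2}-\tau^2\right). \label{Bmodel}
\end{equation}
Let $M_s$ and $Q_s$ denote the constants called $M$ and $Q$ in Eq.~(10) of Ref.~\cite{Wang} and Eq.~(2.17) of Ref.~\cite{Khodadi}. Those equations coincide with $f=r^2B$ when
\begin{equation}
M=M_s+\frac{\nu}{6},\qquad Q^2=\frac{Q_s^2}{2}. \label{dict}
\end{equation}
This agrees with the asymptotic expansion in the original paper, Eq.~(24) of Ref.~\cite{Gonzalez}. The constant $M_s$ is therefore not the mass measured by the stars.

Put $h=n\tau(x_p)$, so that $x_p=n\coth h$ and $r_p=n/\sinh h$. The condition $Z(x_p)=0$ and Eq.~(\ref{Bmodel}) give
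\begin{equation}
3M=n\coth h+\frac{2Q^2h}{n},\qquad \frac1{b^2}=\frac{h\coth h-1}{n^2}-\frac{Q^2(\sinh^2h-h^2)}{n^4}, \label{bmodel}
\end{equation}
where $h$ is the smallest positive root of the first equation. At fixed $x$ and $M$, neither $Z$ nor $r^{-4}$ decreases when $\nu$ or $|Q|$ grows, and at least one increases. By Eq.~(\ref{b}), the shadow of these black holes strictly shrinks with both parameters. For $Q=0$,
\begin{equation}
\left(\frac{3\sqrt3M}{b}\right)^2=\frac{3(\mathrm{artanh}\,v-v)}{v^3}=1+\frac35v^2+\frac37v^4+\cdots,\qquad v=\frac{\nu}{6M}<1. \label{neutral}
\end{equation}

\section{Data and results}
The EHT collaboration \cite{EHTVI} expresses the shadow size of Sgr A$^*$ through $\delta=b/(3\sqrt3M)-1$. It finds $\delta=-0.08\pm0.09$ with the VLTI mass and distance, and $\delta=-0.04^{+0.09}_{-0.10}$ with the Keck values. Only the lower limit on $b$ enters our bounds. We adopt the weaker of the two, $\delta\ge-0.17$ at $1\,\sigma$, which corresponds to $b\ge4.31M$. All numbers below are evaluations of the closed formulas of Section II.

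Since $b\le b_0$, the charge obeys $|Q|<0.91M$ for every potential. Table~\ref{tab} lists the limits on the hair from Eqs.~(\ref{point}) and (\ref{I}). Its first row holds for any charge, as explained after Eq.~(\ref{ein}). In particular,
\begin{equation}
H(6M)<0.63,\qquad H(10M)<0.39
\end{equation}
in reduced Planck units, for every potential and any number of scalars. For a Gaussian $2\,\sigma$ limit, $\delta\ge-0.26$, this row is multiplied by $1.24$. A known charge uses up part of the allowed deficit and tightens the limits. At $R=3M$, Eq.~(\ref{end}) gives $H<2.01$.

\begin{table}[h]
\caption{The $1\,\sigma$ upper limits on the hair of Sgr A$^*$ for an arbitrary potential. The limits on $H$ are in reduced Planck units and are rounded upward.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$|Q|/M$ & $a/M$ & $b_0/M$ & largest $\Delta$ & $H(4M)$ & $H(6M)$ & $H(10M)$ & $H(30M)$\\ \hline
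$0$ or unknown & 3 & 5.196 & 0.1700 & 1.27 & 0.63 & 0.39 & 0.20\\
0.5 & 2.823 & 4.968 & 0.1319 & 0.95 & 0.51 & 0.33 & 0.17\\
0.8 & 2.485 & 4.546 & 0.0513 & 0.45 & 0.27 & 0.18 & 0.10
\end{tabular}
\end{ruledtabular}
\end{table}

For the exact model, the allowed black holes in the $(Q,\nu)$ plane are those for which Eq.~(\ref{bmodel}) gives $\delta\ge-0.17$. The right side of Eq.~(\ref{neutral}) is $1.442$ at $v=0.69$ and $1.463$ at $v=0.70$, while the data allow up to $0.83^{-2}=1.452$. By the monotonicity in $\nu$ and $|Q|$,
\begin{equation}
\nu<4.2M\qquad\text{for every }Q, \label{nu}
\end{equation}
and the neutral black hole with $\nu=4.14M$ is still allowed. That solution has $H(6M)=\sqrt2\,\mathrm{arsinh}(0.345)=0.479$. So no argument based on this shadow measurement can lower the universal limit $0.63$ to $0.47$.

Equation (\ref{dict}) explains why Eq.~(\ref{nu}) differs so much from earlier limits. At zero charge, $b=3\sqrt3\,(M_s+\nu/6)+O(\nu^2)$. Reference \cite{Wang} identifies $M_s$ with the measured mass and requires $2b/M_s\le9.38+1.34$. To first order this gives
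\begin{equation*}
\frac{\nu}{M_s}\le6\left(\frac{10.72}{6\sqrt3}-1\right)=0.19,
\end{equation*}
which is the reported value. That limit thus reflects the change of the total mass with $\nu$, and does not constrain the hair of a black hole of known mass. The upper limits on $\nu$ in Refs.~\cite{Khodadi,Vagnozzi} rest on the same growth of the shadow.

The lower limit on $\nu$ reported in Ref.~\cite{Wang} for $Q_s\ge M_s$ disappears as well. If any hairy black hole fits the measured interval, then $b\le b_0\le3\sqrt3M$ and $|Q|<M$. The RN black hole with the same mass and charge then fits it too.

\section{Discussions and conclusions}
The shadow size gives a quantitative form of the NHT that does not depend on the potential. The deficit $\Delta$ bounds the hair as $\Delta^{1/2}$ at each radius outside the RN photon sphere and as $\Delta^{1/6}$ on that sphere, and it leaves the field unconstrained inside. For Sgr A$^*$, the present data at $1\,\sigma$ already exclude a variation of one reduced Planck mass outside $6M$, and they do not require hair at any charge. A measurement of $\delta>0$ would exclude all the black holes considered here at once.

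The optimality we have proved has a definite scope. Equations (\ref{main}) and (\ref{point}) are approached by weak hair for every $|Q|<M$, and by distant hair at every deficit when $Q=0$. We have not found the exact maximum of $H(R)$ when $R$ and a nonzero $\Delta$ are both fixed. For Sgr A$^*$ and $R=6M$ it lies between $0.47$ and $0.63$. In Eq.~(\ref{end}) only the exponent is claimed to be optimal. The examples use specially constructed potentials, and we have not studied their stability. Restricting to stable solutions or to a class of potentials can only tighten the limits.

The application to Sgr A$^*$ shares the assumptions of the earlier tests. It neglects rotation, adopts the EHT calibration between the emission ring and the shadow, and identifies the mass inside the stellar orbits with the ADM mass. Spin also shrinks the shadow of a Kerr black hole, so it is natural to ask whether an analogue of Eq.~(\ref{main}) holds for rotating solutions. We leave this question open.

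\end{document}
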